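\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\FI}{{\mathscr{FI}}}
\newcommand{\OI}{{\mathscr{OI}}}
\newcommand{\K}{{\mathscr{K}}}
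\newcommand{\J}{{\mathscr{J}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}

\title[Torsion and coherence over hereditary classes]{Torsion and Degree-Wise Coherence over Hereditary Classes of Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos proved that an $\FI_G$-module generated in finite degree is degree-wise coherent exactly when its torsion degree is finite. We extend this theorem from finite sets to every labelled well-quasi-ordered hereditary class of finite relational structures, for every group $G$ and every commutative coefficient ring. In this generality, a module generated in finite degree is coherent if and only if the induced maps out of each object have only finitely many kernels. We also prove a converse: if this criterion holds for a hereditary class and all of its finite colorings, then the class is labelled well-quasi-ordered.
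\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a \textbf{hereditary class}, that is, a nonempty class of finite structures in some relational signature which is closed under isomorphisms and induced substructures. We view $\K$ as a category whose morphisms are the embeddings. Given a group $G$, the category $\K_G$ has the same objects, and a morphism $X \to Y$ is a pair $(f,g)$ of an embedding $f:X \to Y$ and a function $g:X \to G$. Composition is given by
\[
(f,g)\circ(f',g') = (f\circ f',h), \qquad h(x) = g'(x)\,g(f'(x)).
\]
A \textbf{$\K_G$-module} over a commutative ring $k$ is a functor from $\K_G$ to $k$-modules. We write $\K[m]$ for the class of members of $\K$ whose points have been colored with $m$ colors; embeddings must preserve the colors. When $\K$ is the class of finite sets, these constructions give the categories $\FI$ of \cite{CEF}, $\FI_G$ of \cite{SS2}, and $\FI^m$. The class of finite linear orders gives $\OI$.

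A module is \textbf{degree-wise coherent} if it has a presentation whose generators and relations live on objects of bounded cardinality. Its \textbf{torsion degree} is
\[
\td(V) := \sup\{|X| \mid \text{some induced map out of $V(X)$ is not injective}\}.
\]
Our starting point is the following theorem, which answered a question of Li.

\begin{theorem}[Ramos \cite{R}]\label{ramos}
An $\FI_G$-module $V$ generated in finite degree is degree-wise coherent if and only if $\td(V)<\infty$.
\end{theorem}

The forward implication goes back to Church and Ellenberg \cite{CE}. Li \cite{L}, building on his work with Ramos \cite{LR}, gave a quantitative form of the converse: the relation degree satisfies $\hd_1(V) \leq \max\{2\gd(V),\td(V)+1\}$, where $\gd$ is the generating degree. For $\OI$ and $\FI^m$, Gan and Li \cite{GL} and Gan and Ta \cite{GT} bounded the regularity of modules which are already known to be coherent. These arguments rely on shift functors, which a general hereditary class does not have.

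The goal of this paper is to find the range of validity of Theorem \ref{ramos}. Its torsion condition must first be reformulated, because a coherent $\OI$-module can have infinite torsion degree (Remark \ref{oi}). We say that $V$ has \textbf{finite torsion type} if, for each object $X$, the induced maps $V(X) \to V(Y)$ have only finitely many distinct kernels as $Y$ and the morphism vary. For $\FI_G$-modules generated in finite degree, this is equivalent to $\td(V)<\infty$ (Corollary \ref{fig}).

The class $\K$ is \textbf{labelled well-quasi-ordered}, or \textbf{lwqo}, if for every $m$ and every sequence $X_1,X_2,\ldots$ in $\K[m]$ there are $i<j$ such that $X_i$ embeds in $X_j$. Examples include finite sets, linear orders (Higman's lemma), substructures of rooted trees with the ternary meet relation (Kruskal's theorem), and cographs \cite{D}. The property passes to colorings and to hereditary subclasses.

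\begin{thmab}\label{A}
Let $\K$ be a hereditary class, $G$ a group, and $k$ a nonzero commutative ring. The following are equivalent:
\begin{enumerate}
\item $\K$ is lwqo;
\item for every $m \geq 1$, a $\K[m]_G$-module over $k$ which is generated in finite degree is degree-wise coherent if and only if it has finite torsion type.
\end{enumerate}
\end{thmab}

No amalgamation property is assumed, and the signature may be infinite and of unbounded arity. The implication from finite torsion degree to coherence extends without any reformulation, with a bound of the same shape as Li's.

\begin{thmab}\label{B}
For every lwqo hereditary class $\K$ there is a function $N_\K:\N \to \N$ such that, for all $G$ and $k$, every $\K_G$-module $V$ generated in degree $\leq d$ satisfies
\[
\hd_1(V) \leq \max\{N_\K(d),\td(V)+1\}.
\]
\end{thmab}

As in \cite{R}, the torsion criterion has the following consequence.

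\begin{thmab}\label{C}
Let $\K$ be an lwqo hereditary class. For all $G$ and $k$, the degree-wise coherent $\K_G$-modules form an abelian category. If $\gd(V)$ and $\hd_1(V)$ are at most $r \in \N$, then $\hd_i(V) \leq N_\K^{\circ(i-1)}(r)$ for all $i \geq 1$.
\end{thmab}

The function $N_\K$ comes from a well-quasi-order argument and is not explicit. In particular, we do not improve Li's numerical bound for $\FI_G$.

Our replacement for the shift functor is a compression theorem (Theorem \ref{compress}). It says that, as far as tuples of a fixed length can tell, any finite structure can be moved into a fixed finite one by an integral linear combination of embeddings whose coefficients sum to one. Differences of embeddings which agree at most points were used for sets in \cite{CE}, and for linear orders in \cite{BKM}. To find such pairs of embeddings in general, we decompose structures along cuts of bounded rank. For graphs, the existence of these decompositions is a theorem of Duron, M\"ahlmann, and Toru\'nczyk \cite{DMT}. Our induction passes through arbitrary signatures, so we include a proof of the version we need. Theorems \ref{A} and \ref{B} then follow from a leading term argument in the spirit of Sam and Snowden \cite{SS}.

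\section{Preliminaries}

\subsection{Elementary definitions}\label{elem}

For $A \in \K$, set $M(A) := k[\Hom_{\K_G}(A,-)]$. A \textbf{free module} is a direct sum of such modules. All induced maps of a free module $F$ are injective, and we regard $F(Y)$ as a submodule of $F(X)$ when $Y \subseteq X$.

\begin{definition}
Let $H_0(V)(X)$ be the quotient of $V(X)$ by the images of all induced maps from objects of smaller cardinality, and let $H_i$ be the left derived functors of $H_0$. We set
\[
\hd_i(V) := \sup\{|X| \mid H_i(V)(X) \neq 0\}, \qquad \gd(V) := \hd_0(V),
\]
with $\sup\emptyset = -\infty$. We say that $V$ is \textbf{generated in degree $\leq d$} if $\gd(V) \leq d$.
\end{definition}

A module is generated in degree $\leq d$ exactly when there is an exact sequence
\begin{equation}\label{pres}
0 \to K \to F \to V \to 0
\end{equation}
with $F$ free and $\gd(F) \leq d$. The long exact sequence in homology gives
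\[
\hd_1(V) \leq \gd(K) \leq \max\{d,\hd_1(V)\}.
\]
Thus $V$ is degree-wise coherent if and only if $\gd(K)<\infty$, whichever sequence \eqref{pres} is used.

\begin{remark}\label{noG}
Consider restriction along the functor $\K \to \K_G$, $f \mapsto (f,1)$. The restriction of $M(A)$ is a direct sum of copies of the $\K$-module $M(A)$, indexed by $G^A$. Moreover,
\[
(f,g) = (f,1)\circ(\mathrm{id},g) = (\mathrm{id},\tilde g)\circ(f,1)
\]
whenever $\tilde g \circ f = g$. Hence $(f,g)$ and $(f,1)$ induce maps with the same image and the same kernel. It follows that restriction does not affect $\gd$, $\td$, coherence, or finiteness of the torsion type. Every $\K$-module is a restriction, namely of its pullback along $\K_G \to \K$.
\end{remark}

\subsection{Labelled well-quasi-orders}

Let $\K$ be lwqo. Finitely many distinguished subsets, and a marked tuple of fixed length, can be recorded by colors. We will use three standard consequences of this, for structures decorated in any such way.
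\begin{enumerate}
\item There are finitely many isomorphism types of each cardinality.
\item Every sequence has a subsequence in which each term embeds in the next. We call such a subsequence a \textbf{chain}.
\item (\textbf{Bounded witnesses}) Suppose that a property passes from a decorated structure to every one in which it embeds. Then every structure with the property has a substructure of bounded size with the property.
\end{enumerate}
The last statement holds because the minimal structures with the property form an antichain.

\begin{definition}
Let $\Gamma$ be a group of permutations of a countable set $\Omega$. The \textbf{canonical structure} on $\Omega$ has one relation for each orbit of $\Gamma$ on tuples. The embeddings between its finite substructures are exactly the restrictions of elements of $\Gamma$. We call $\Gamma$ \textbf{tame} if these finite substructures form an lwqo class.
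\end{definition}

A tame group has finitely many orbits on each $\Omega^n$. The pointwise stabilizer $\Gamma_P$ of a finite set $P$ is again tame, as one sees by adjoining $P$ to each finite set as a marked tuple.

\subsection{Generic structures}

The \textbf{age} of a structure, or of a chain, is the class of finite structures which embed in it, or in one of its terms. The next lemma is essentially due to Pouzet \cite{P}.

\begin{lemma}\label{generic}
Let $(X_n)$ be a chain in an lwqo hereditary class, with age $\J$. There is a countable structure $\Omega$ with age $\J$ such that:
\begin{enumerate}
\item $\Aut(\Omega)$ is tame;
\item for each finite $U \subseteq \Omega$ and all large $n$, there is an embedding $X_n \to \Omega$ whose image contains $U$.
\end{enumerate}
\end{lemma}

We call $\Omega$ a \textbf{generic structure} for the chain.

\begin{proof}
Consider members $(B,a)$ of $\J$ with a marked tuple. Call two of them compatible if they embed in a common one. Call $(B,a)$ decided if any two marked structures in which it embeds are compatible.

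Every $(B,a)$ embeds in a decided structure. Otherwise it has incompatible extensions $A_1,B_1$, then $B_1$ has incompatible extensions $A_2,B_2$, and so on. The $A_i$ would be pairwise incompatible, and so would form an infinite antichain.

Build $\Omega$ as the union of an increasing sequence $\Omega_0 \subseteq \Omega_1 \subseteq \cdots$ in $\J$, attending in turn to the following countably many tasks. For each tuple $a$, extend the current structure so that $(\Omega_n,a)$ is decided. For each tuple $a$ and each marked structure $(C,c)$, extend it so that $(C,c)$ embeds in $(\Omega_n,a)$, if the two are compatible at that stage. The tasks for the empty tuple ensure that $\Omega$ has age $\J$.

Let $I(a)$ be the class of marked structures which embed in $(\Omega,a)$. If $B \subseteq \Omega$ and $(B,a)$ is decided, then anything compatible with $(B,a)$ is compatible with every $(\Omega_n,a)$. So $I(a)$ is exactly the class of structures compatible with $(B,a)$. Consequently $I(f(a)) = I(a)$ for every embedding $f:B \to \Omega$.

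Suppose that $I(a) = I(a')$ and $y \in \Omega$. Choose $B \subseteq \Omega$ with $(B,ay)$ decided, and an embedding $f:(B,a) \to (\Omega,a')$. Then $I(ay) = I(a'f(y))$. By back and forth, $I(a) = I(a')$ implies that some automorphism takes $a$ to $a'$. We have shown that each finite $U \subseteq \Omega$ lies in a finite set $U^+$ such that every embedding $U^+ \to \Omega$ agrees on $U$ with an automorphism.

Given colored finite sets $U_n \subseteq \Omega$, give $U_n^+ \setminus U_n$ a new color. For some $i<j$ there is a colored embedding $U_i^+ \to U_j^+$. On $U_i$ it agrees with an automorphism, which carries $U_i$ into $U_j$. This proves (1). For (2), choose embeddings $U^+ \to X_n \to \Omega$. The composite agrees on $U$ with an automorphism $\gamma$, and we compose $X_n \to \Omega$ with $\gamma^{-1}$.
\end{proof}

The following device lets us use leading terms even though embeddings need not respect any ordering.

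\begin{construction}\label{order}
Let $X_n$ be members of an lwqo hereditary class, each with an auxiliary linear order and a tuple $u_n$ of length at most $d$. Order tuples first by length and then lexicographically. Color each point of $X_n$ by the list of its comparisons ($<$, $=$, or $>$) with the entries of $u_n$, and then forget the linear order. Pass to a subsequence in which the $u_n$ have the same length and the colored structures form a chain. Let $\Omega$ be a generic structure for this chain.

Whether $t<u_n$ or $t=u_n$ can be read from the colors of the entries of $t$. Hence there is a tuple $u$ of $\Omega$, fixed by $\Aut(\Omega)$, onto which every colored embedding $X_n \to \Omega$ maps $u_n$. The condition $t<u$ makes sense for all tuples of $\Omega$. It is preserved by $\Aut(\Omega)$, and it agrees with $t<u_n$ on every embedded copy of $X_n$.
\end{construction}

\section{Compression}

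In the first two parts of this section we fix a tame group on an infinite set $\Omega$, and give $\Omega$ its canonical structure. This structure is homogeneous and $\omega$-categorical. We work in a large saturated and strongly homogeneous elementary extension $\UU$; see \cite{TZ} for this background. Its age is that of $\Omega$. Two tuples have the same type exactly when the map between them is an isomorphism of substructures. There are finitely many types of each length, and each is defined by a formula.

A sequence is \textbf{indiscernible} over a set $B$ if all of its increasing finite subsequences of a given length have the same type over $B$. Sequences written $I$ or $J$ are indexed by a copy of $\Q$.

\subsection{Cuts of finite rank}

\begin{lemma}\label{params}
For each $s$ there is $r(s)$ such that two $s$-tuples with different types over a set $B$ have different types over a subset of $B$ of size at most $r(s)$.
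\end{lemma}

\begin{proof}
We may assume that $B$ is finite. Mark the two tuples, distinguish $B$, and take a bounded witness.
\end{proof}

\begin{definition}
A \textbf{cut} of a set $E \subseteq \UU$ is a partition $E = L \sqcup R$. For $s \geq 1$, its \textbf{$s$-rank} over a tuple $p$ is the larger of two numbers: the number of types over $R \cup p$ of $s$-tuples from $L$, and the number of types over $L \cup p$ of $s$-tuples from $R$. We omit $p$ when it is empty.
\end{definition}

The rank does not increase if we lower $s$ or restrict the cut to a subset of $E$.

\begin{definition}
A \textbf{grid} of size $n$ over a tuple $p$ consists of tuples $a_i$ of one length, tuples $e_j$ of one length, and single points $c_{ij}$, for $1 \leq i,j \leq n$, such that for all $i'>i$ and $j'>j$,
\[
\tp(a_{i'}e_jc_{ij}/p) \neq \tp(a_ie_jc_{ij}/p), \qquad
\tp(a_ie_{j'}c_{ij}/p) \neq \tp(a_ie_jc_{ij}/p).
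\]
\end{definition}

Grids are a variant of the pre-coding configurations of Braunfeld and Laskowski \cite{BL}, and Lemma \ref{dich} is modeled on the dichotomies studied there, which originate with Shelah. The idea that a bounded witness must miss part of a long configuration is used in \cite{DMT}.

\begin{lemma}\label{nogrid}
For fixed lengths of $a_i$, $e_j$ and $p$, the size of a grid is bounded.
\end{lemma}

\begin{proof}
Suppose not, and choose lengths admitting arbitrarily large grids with $s := |a_i|+|e_j|$ minimal. Both summands are positive. By the product Ramsey theorem and compactness, there is a grid indexed by $\Q \times \Q$ in which the type over $p$ of a finite subfamily depends only on the order pattern of its row indices and that of its column indices. In this proof, rank means $s$-rank over $p$.

No coordinate of $a_i$ or $e_j$ is constant, since it could then be moved into $p$. Nor is $c_{ij}$ constant, by the grid inequalities. Let $E_{<t}$ be the set of entries of the $a_i,e_j,c_{ij}$ with $i,j<t$, and define $E_{>t}$ similarly. These sets are disjoint. Indeed, an equality between two of their entries would persist under all changes of indices with the same order pattern, and would force a constant coordinate. The cut $(E_{<t},E_{>t})$ has rank at most some $\rho$ independent of $t$, because there are finitely many patterns of $s$-tuples.

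We claim that there is $m$ with the following property. For any $m$ rows, any $m$ columns, and any cut of rank $\leq \rho$ of the corresponding subgrid, some triple $a_i,e_j,c_{ij}$ lies entirely on one side.

If not, Ramsey's theorem gives arbitrarily large subgrids with cuts $(L,R)$ of the following kind. Each coordinate stays on a fixed side, with $c_{ij} \in L$, say. The tuple $z_{ij}$ of coordinates of $a_ie_j$ lying in $R$ is nonempty, and its type over $L \cup p$ is independent of $i$ and $j$. Let $z$ be one of the $z_{ij}$. Replacing any $z_{ij}$ by $z$ does not change the types in the grid inequalities. The coordinates lying in $L$ therefore form arbitrarily large grids over $pz$. This contradicts the minimality of $s$, and proves the claim.

Now divide the indices $1,\ldots,2mn$ into $n$ consecutive blocks of size $2m$. Using only these indices, let $U_n$ consist of the entries of all $a_i$ and $e_j$, together with the $c_{ij}$ for $|i-j| \leq 4m$. Let $S$ and $T$ be the sets of entries of the $a_i$ in the first and last block, respectively.

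No cut of $U_n$ of rank $\leq \rho$ has $S \subseteq L$ and $T \subseteq R$. Indeed, suppose that at least $m$ of the $a_i$ in some block lie entirely in $L$. By the claim, fewer than $m$ of the $e_j$ in that block fail to do so, and hence at least $m$ do. By the claim again, at least $m$ of the $a_i$ in the next block lie in $L$. Continuing to the last block, we find that $T$ meets $L$.

The absence of such a cut passes to larger structures, when $p$ is marked and $U_n,S,T$ are distinguished. There is therefore $U \subseteq U_n$, of size bounded independently of $n$, in which no cut of rank $\leq \rho$ separates $S \cap U$ from $T \cap U$. But for large $n$ there is a half-integer $t$ between the first and last blocks with $U \subseteq E_{<t} \cup E_{>t}$. This gives such a cut, a contradiction.
\end{proof}

\begin{lemma}\label{dich}
Let $I,J$ be sequences of finite tuples, and let $w$ be a finite tuple. Suppose that $I$ is indiscernible over $J$, and that $J$ is indiscernible over $Iw$. Then for every point $c$, either $I$ is indiscernible over $Jc$, or $J$ is indiscernible over $Iwc$.
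\end{lemma}

\begin{proof}
Suppose that both fail. Choose finite increasing subsequences $u_1$ of $I$ and $v_1$ of $J$ large enough that two equally long subsequences of $u_1$ have different types over $v_1c$, and two equally long subsequences of $v_1$ have different types over $u_1wc$.

Fix $n$. By Ramsey's theorem, there are successive subsequences $u_1<u_2<\cdots<u_n$ of $I$, all of the same length, such that for $i \geq 2$ the corresponding two subsequences of $u_i$ have the same type over $v_1c$. Choose $v_1<\cdots<v_n$ in $J$ in the same way, over $u_1wc$. Thus, for $i,j \geq 2$,
\[
\tp(u_iv_1c) \neq \tp(u_1v_1c), \qquad \tp(u_1wv_jc) \neq \tp(u_1wv_1c).
\]
Let $\sigma_i$ be an automorphism which fixes $J$ pointwise and takes $(u_1,\ldots,u_{n-i+1})$ to $(u_i,\ldots,u_n)$. Let $\tau_j$ fix $Iw$ pointwise and take $(v_1,\ldots,v_{n-j+1})$ to $(v_j,\ldots,v_n)$. Applying $\sigma_i\tau_j$ to the displayed inequalities shows that
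\[
a_i := \sigma_i(u_1w), \qquad e_j := v_j, \qquad c_{ij} := \sigma_i\tau_j(c)
\]
is a grid of size $n$. This contradicts Lemma \ref{nogrid}.
\end{proof}

\begin{proposition}\label{cut}
Let $(a_i)_{i \in \Q}$ be an indiscernible sequence of distinct points of a countable set $E$. There is a cut $(L,R)$ of $E$, of finite $s$-rank for every $s$, with $a_i \in L$ for $i<0$ and $a_i \in R$ for $i>0$.
\end{proposition}

\begin{proof}
Put $I = (a_i)_{i<0}$. Let $R \subseteq E$ be maximal among the sets which contain all $a_i$ with $i>0$, and over which $I$ is indiscernible. Then $L := E \setminus R$ contains $I$.

Suppose that $L$ contains an infinite family of $s$-tuples with distinct types over $R$. Choose an $r(s)$-tuple $e_1$ from $R$ which distinguishes two of them. Infinitely many members of the family share a type over $e_1$; let $w_1$ be a member with a different type. Repeating this inside the infinite subfamily, we obtain tuples $w_j,e_j$ such that
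\begin{equation}\label{pattern}
\tp(w_je_j) \neq \tp(w_{j'}e_j) \qquad (j<j').
\end{equation}

Let $c$ be an entry of $w_j$. By maximality, two increasing tuples from $I$ have different types over $Rc$. Any two increasing tuples of the same length can be joined by changing one entry at a time, so we may assume that ours differ in only one entry. Apply Lemma \ref{params} to the two differing entries. It shows that we need only keep $r(1)$ of the common entries and of the parameters from $R$.

Lengthen $e_j$, by a fixed amount, to include these parameters for all entries $c$ of $w_j$. There is then an increasing tuple $u_j$ from $I$, of fixed length, such that:
\begin{itemize}
\item[$(*)$] for each entry $c$ of $w_j$, two equally long increasing subtuples of $u_j$ have different types over $e_jc$.
\end{itemize}
All the $u_j$ have the same type over $R$. After replacing each $w_j$ by its image under an automorphism fixing $R$, we may assume that $u_j$ is independent of $j$. This preserves \eqref{pattern}.

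By Ramsey's theorem and compactness, we may now replace $(w_je_j)$ by a sequence indexed by $\Q$ which is indiscernible over $I$. In doing so we retain \eqref{pattern}, $(*)$, and the indiscernibility of $I$ over $J := (e_j)$. Apply Lemma \ref{dich} to the entries of $w_0$, one at a time. By $(*)$ the first alternative never holds, so $J$ is indiscernible over $w_0$. But then
\[
\tp(w_0e_0) = \tp(w_0e_{-1}) = \tp(w_1e_0),
\]
contradicting \eqref{pattern}.

Thus tuples from $L$ of each length have finitely many types over $R$. Choose representatives in $L$ for the types of $r(s)$-tuples. By Lemma \ref{params}, the type over $L$ of an $s$-tuple from $R$ is determined by its type over these finitely many representatives. So the $s$-rank is finite.
\end{proof}

\begin{corollary}\label{separate}
For each $b \geq 1$ there is $N$ with the following property. If $S \subseteq X \subseteq \Omega$ are finite and $|S| \geq N$, then $X$ has a cut, of some $b$-rank $\rho$, with more than $b^2\rho^2$ points of $S$ on each side.
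\end{corollary}

\begin{proof}
Call a finite set $S \subseteq \UU$ bad if some finite $X \supseteq S$ has no such cut. This depends only on the isomorphism type of $S$, and it passes to subsets. If there were arbitrarily large bad sets, Ramsey's theorem and compactness would give an indiscernible sequence of distinct points whose finite subsets are all bad. Let $E$ be a countable set containing a witness $X$ for each of them. Proposition \ref{cut} gives a cut of $E$ of finite $b$-rank $\rho$. Choose $S$ in the sequence with more than $b^2\rho^2$ points on each side, and restrict the cut to its witness. This is a contradiction.
\end{proof}

\subsection{Loose points}

\begin{definition}
Let $X \subseteq \Omega$ be finite. A set $C \subseteq X$ \textbf{$b$-pins} a point $x \in X$ if there is a set $B$ with $C \subseteq B \subseteq X$, $|B| \leq b$ and $x \in B \setminus C$, such that every embedding $B \to X$ fixing $C$ pointwise has $x$ in its image.
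\end{definition}

For instance, an interior point of a finite linear order is $3$-pinned by its two neighbors. We cannot avoid pinned points, but we can avoid points which are pinned in many disjoint ways.

\begin{proposition}\label{loose}
There are integers $M_1,M_2,\ldots$ such that every nonempty finite $X \subseteq \Omega$ has a point $x$ with the following property. Whenever $|X| \geq M_b$, any list of $2M_b$ pairwise disjoint, possibly empty, subsets of $X$ contains one which does not $b$-pin $x$.
\end{proposition}

We call such a point \textbf{loose}.

\begin{proof}
Fix $b$ and $X$, and let $N$ be as in Corollary \ref{separate}. For tuples $w,w'$ of the same length $\leq b$, write $w \sim_A w'$ if $\tp(wz) = \tp(w'z)$ for every tuple $z$ from $A$ with $|wz| \leq b$. Then
\begin{equation}\label{union}
w \sim_{A \cup A'} w' \iff wz \sim_{A'} w'z \text{ for all $z$ from $A$ with $|wz| \leq b$}.
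\end{equation}
A \textbf{frame} for $W \subseteq X$ is a set $P \subseteq X \setminus W$ such that $w \sim_P w'$ implies $w \sim_{X \setminus W} w'$ for tuples from $W$. Each side of a cut of $X$ of $b$-rank $\rho$ has a frame of size at most $b^2\rho^2$: for each length and each pair of classes, include a tuple which distinguishes them.

A \textbf{sample} of $W$ is a subset of $W$ containing a representative of every $\sim_{X \setminus W}$-class of tuples from $W$. There are finitely many types of each length, so a set with a frame of bounded size has a sample of bounded size.

\emph{Step 1: a decomposition.} We claim that if $|W| \geq 2$ and $W$ has a frame of size $\leq N$, then $W$ is the disjoint union of two nonempty sets with frames of size $\leq N$. The argument is the usual passage from separators to decompositions; compare \cite{OS}.

Take a smallest frame $P$. If $|P|<N$, choose $y \in W$. The set $\{y\}$ has the empty frame, and $W \setminus \{y\}$ has the frame $P \cup \{y\}$ by \eqref{union}.

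If $|P| = N$, apply Corollary \ref{separate} to $P$, obtaining a cut $(L,R)$. Let $P' \subseteq R$ be a frame for $L$ with $|P'|<|P \cap R|$. Suppose that $w,w'$ are tuples from $W \cap L$ with $w \sim_{(P \cap L) \cup P'} w'$. By \eqref{union} and the choice of $P'$, we have $w \sim_{P \cup R} w'$. By \eqref{union} and the choice of $P$, we then have $w \sim_{(W \cap R) \cup (X \setminus W)} w'$. So $(P \cap L) \cup P'$ is a frame for $W \cap L$ of size less than $N$. Symmetrically, $W \cap R$ has a frame of size less than $N$. Neither set equals $W$, by the minimality of $P$. This proves the claim.

Starting from $X$, which has the empty frame, we obtain a rooted binary tree of subsets of $X$. Its leaves are the singletons, and all its nodes have frames of size $\leq N$.

If $W' \subseteq W$ are nodes, then a frame $P$ for $W$ together with a sample of $W'$ is a frame for $W \setminus W'$. Indeed, suppose that $w,w'$ from $W \setminus W'$ are equivalent over this set. Let $z$ be a tuple from $W'$, with representative $z'$ in the sample, and let $y$ be a tuple from $X \setminus W$ with $|wzy| \leq b$. Then $wz' \sim_P w'z'$, and so
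\[
\tp(wzy) = \tp(wz'y) = \tp(w'z'y) = \tp(w'zy).
\]
Hence every such difference $W \setminus W'$ has a sample of size at most a constant $\kappa_b$, independent of $X$.

\emph{Step 2: counting.} Order $X$ so that all nodes are intervals. Given $1 \leq M \leq |X|$, let $A$ consist of the points in positions $M,2M,\ldots$. For a node $W$ meeting $A$, let $W'$ be the smallest node containing $A \cap W$. Start with $W = X$, set aside the piece $W \setminus W'$, and repeat with both children of $W'$ unless $W'$ is a leaf. This partitions $X \setminus A$ into at most $2|A|$ pieces. Each piece is a union of two intervals avoiding $A$, so it has fewer than $2M$ points.

Call a point exceptional if it lies in $A$ or in the chosen sample of a piece. There are at most $(1+2\kappa_b)|X|/M$ exceptional points. Let $x$ be any other point, and let $D$ be its piece. Among $2M$ pairwise disjoint sets, some set $C$ misses $D$. Given $B \supseteq C$ with $|B| \leq b$, send $B \cap D$ to its representative in the sample of $D$, and fix $B \setminus D$. This is an embedding which fixes $C$ and avoids $x$. So $C$ does not $b$-pin $x$.

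Finally, choose $M_b > 2^b(1+2\kappa_b)$. The exceptional points for all $b$ with $M_b \leq |X|$ number fewer than $|X|$, and any remaining point is loose.
\end{proof}

\subsection{The compression theorem}

We write $\Z[X^d]$ for the free abelian group on $X^d$. The \textbf{mass} of an element of a group ring $\Z\Gamma$ is the sum of its coefficients.

\begin{theorem}\label{compress}
Let $\Gamma$ be a tame group of permutations of $\Omega$, and let $d \geq 0$. There is a finite set $Y \subseteq \Omega$ such that, for every finite $X \subseteq \Omega$, some $\mu \in \Z\Gamma$ of mass one satisfies
\[
\mu \cdot \Z[X^\ell] \subseteq \Z[Y^\ell] \qquad \text{for all } \ell \leq d.
\]
\end{theorem}

\begin{proof}
By forgetting coordinates, it suffices to treat $\ell = d$. We use induction on $d$, for all tame groups at once. There is nothing to prove if $d = 0$ or if $\Omega$ is finite.

Say that $X$ shrinks if there are $x \in X$ and $\mu$ of mass one with $\mu \cdot \Z[X^d] \subseteq \Z[(X \setminus x)^d]$. It is enough to show that every sufficiently large finite set shrinks. Repeated shrinking then reaches a set of bounded size, and such sets lie in finitely many orbits. So suppose that there are sets $X_n$ which do not shrink, with $|X_n| \to \infty$.

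\emph{Step 1: a tuple which cannot be removed.} Choose a loose point $x_n \in X_n$ and a linear order on $X_n$. The group
\[
Q := \Z[X_n^d]/\Z[(X_n \setminus x_n)^d]
\]
has a basis consisting of the tuples which contain $x_n$, and we order it lexicographically. Call a basis tuple $u$ \textbf{removable} if there is $\theta \in \Z\Gamma$ of mass zero which preserves both $\Z[X_n^d]$ and $\Z[(X_n \setminus x_n)^d]$, and which satisfies
\[
\theta u \in u + Q_{<u}, \qquad \theta Q_{<u} \subseteq Q_{<u}.
\]
Here $Q_{<u}$ is the span of the smaller basis tuples. The element $1-\theta$ has mass one and maps $Q_{\leq u}$ into $Q_{<u}$. If every basis tuple were removable, a product of these elements would annihilate $Q$, and $X_n$ would shrink. So there is a basis tuple $u_n$ which is not removable.

We may assume that $x_n$ occupies the same position in $u_n$ for all $n$. Apply Construction \ref{order} to the $X_n$, viewed as substructures of the canonical structure on $\Omega$. We obtain a colored generic structure $\Omega'$, a tame group $\Gamma' = \Aut(\Omega')$, and a fixed tuple $u$ with an entry $x$ corresponding to $x_n$. A \textbf{plain embedding} will mean one which is not required to preserve the colors.

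Let $\Phi$ be the union of the finite $\Gamma'$-orbits on $\Omega'$. It is finite and contains $x$. As $\Gamma'_\Phi$ has finite index in $\Gamma'$, its orbits outside $\Phi$ are infinite.

\emph{Step 2: moving $x$.} We claim that for every finite $B$ with $\Phi \subseteq B \subseteq \Omega'$, there is a plain embedding $h:B \to \Omega' \setminus x$ which fixes $B \setminus \Phi$ pointwise.

Let $b = |B|$. Neumann's lemma \cite{N} says that a group acting without finite orbits can move any finite set off any other. It gives $\gamma_1,\ldots,\gamma_{2M_b} \in \Gamma'_\Phi$ such that the sets $\gamma_i(B \setminus \Phi)$ are pairwise disjoint. By Lemma \ref{generic}, we may identify some $X_n$ of size at least $M_b$ with a subset of $\Omega'$ containing all the $\gamma_iB$. Since $x_n = x$ is loose, some $\gamma_i(B \setminus \Phi)$ does not $b$-pin it. There is therefore a plain embedding $h':\gamma_iB \to X_n \setminus x$ fixing $\gamma_i(B \setminus \Phi)$. Take $h = \gamma_i^{-1}h'\gamma_i$.

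\emph{Step 3: removing the tuple.} Choose a finite set $P \supseteq \Phi$ which contains a representative of each $\Gamma'_\Phi$-orbit on $|\Phi|$-tuples. Apply the inductive hypothesis to $\Gamma'_P$ and $d-1$, obtaining a finite set $Y' \subseteq \Omega'$. We may assume that $P \subseteq Y'$. For some large $n$, identify $X := X_n$ with a subset of $\Omega'$ containing $Y'$.

Let $h$ be given by Step 2 for $B = X$, and choose $\gamma \in \Gamma'_\Phi$ with $\gamma h(\Phi) \subseteq P$. The plain embeddings $\gamma,\gamma h:X \to \Omega'$ agree outside $\Phi$, and both send $\Phi$ into $P$. Choose $\nu \in \Z\Gamma'_P$ of mass one which carries every $(d-1)$-tuple from $\gamma X \cup \gamma hX$ into $\Z[(Y')^{d-1}]$. Since $\Gamma'_P$ fixes $P$, the element $\nu$ also carries into $\Z[(Y')^d]$ every $d$-tuple from this set which has an entry in $P$. Define
\[
\theta := \nu\gamma - \nu\gamma h.
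\]
This is a linear combination of plain embeddings $X \to \Omega'$, with coefficients summing to zero.

Let $t \in X^d$. If $t$ has no entry in $\Phi$, then $\theta t = 0$. Otherwise both $\nu\gamma t$ and $\nu\gamma ht$ lie in $\Z[(Y')^d]$. So $\theta$ preserves $\Z[X^d]$. No tuple occurring in $\nu\gamma ht$ contains $x$, and a tuple occurring in $\nu\gamma t$ contains $x$ exactly when $t$ does. So $\theta$ preserves $\Z[(X \setminus x)^d]$, and it acts on the basis of $Q$ as $\nu\gamma$ does. Now $\nu\gamma \in \Z\Gamma'$ has mass one. It therefore fixes $u$, and it sends each tuple $t<u$ to a combination of such tuples.

It remains to realize $\theta$ in $\Z\Gamma$. Let $U \subseteq \Omega'$ be a finite set containing $X$ and the images of all the embeddings in $\theta$. Without its colors, $U$ embeds in $\Omega$. By homogeneity, we may choose this embedding to restrict to the original inclusion $X_n \subseteq \Omega$. Each term of $\theta$ then becomes an embedding $X_n \to \Omega$, which is the restriction of an element of $\Gamma$. Thus $u_n$ is removable, a contradiction.
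\end{proof}

\section{Degree-wise coherence}

\subsection{The torsion criterion}

Throughout this subsection $\K$ is lwqo. By Remark \ref{noG}, we may assume in the proofs that $G$ is trivial.

A free module generated in degree $\leq d$ can be written as $F = \bigoplus_A W_A \otimes M(A)$. Here the $W_A$ are free $k$-modules, and $A$ runs over the members of $\K$ with underlying set $\{1,\ldots,\ell\}$ for some $\ell \leq d$. Thus
\[
F(X) = \bigoplus_t W_{A(t)} \cdot t,
\]
where $t$ runs over the injective tuples from $X$ of length $\leq d$, and $A(t)$ is the structure induced by $t$. Embeddings act on the tuples and leave the coefficients unchanged.

\begin{proposition}\label{forward}
A degree-wise coherent $\K_G$-module has finite torsion type.
\end{proposition}

\begin{proof}
Let $F_1 \xrightarrow{\partial} F_0 \to V \to 0$ be exact, with $F_0$ and $F_1$ free and generated in degree $\leq r$. Suppose that there are embeddings $X \to X_n$ which induce maps with pairwise distinct kernels $T_n \subseteq V(X)$. Give each point of $X$ its own color, and pass to a chain. The $T_n$ then increase strictly.

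Let $\Omega$ be a generic structure for this chain. It contains $X$, which its automorphisms fix pointwise. Let $Y \supseteq X$ be given by Theorem \ref{compress} for $\Aut(\Omega)$ and $r$. Then $Y$ embeds over $X$ in some $X_m$.

Fix $n$, and embed $X_n$ in $\Omega$. Let $v \in F_0(X)$ represent an element of $T_n$, so that $v = \partial w$ for some $w \in F_1(X_n)$. Choose $\mu$ as in Theorem \ref{compress} for $X_n$. Then $\mu w \in F_1(Y)$, and $\partial(\mu w) = \mu v = v$, because $\mu$ has mass one and its terms fix $X$. Hence $v$ vanishes in $V(Y)$, and so in $V(X_m)$. This shows that $T_n \subseteq T_m$ for every $n$, a contradiction.
\end{proof}

\begin{theorem}\label{backward}
There is a function $N_\K$, independent of $G$ and $k$, with the following property. Let $0 \to K \to F \to V \to 0$ be an exact sequence of $\K_G$-modules, with $F$ free and generated in degree $\leq d$. Then:
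\begin{enumerate}
\item if $V$ has finite torsion type, then $\gd(K)<\infty$;
\item $\gd(K) \leq \max\{N_\K(d),\td(V)+1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two parts begin in the same way. Suppose that we are given exact sequences $0 \to K_n \to F_n \to V_n \to 0$ as in the statement, for a fixed $d$ but possibly over different rings. Suppose also that $H_0(K_n)(X_n) \neq 0$, where $|X_n| \to \infty$.

Choose a linear order on $X_n$. The leading term of a nonzero element of $F_n(X_n)$ is its nonzero component with the largest tuple. Choose
\[
v_n \in K_n(X_n) \setminus \sum_{X' \subsetneq X_n} K_n(X')
\]
whose leading tuple $u_n$ is as small as possible. By minimality,
\begin{itemize}
\item[$(**)$] if $X' \subsetneq X_n$, then no element of $K_n(X')$ has the same leading term as $v_n$.
\end{itemize}

Apply Construction \ref{order} to obtain $\Omega$, and let $Y$ be given by Theorem \ref{compress} for $\Aut(\Omega)$ and $d$. Let $Y' \supseteq Y$ be any finite subset of $\Omega$. For large $n$, we may identify $X_n$ with a subset of $\Omega$ which properly contains $Y'$. Choose $\mu$ as in Theorem \ref{compress} for $X_n$, and put $v' := \mu v_n \in F_n(Y)$.

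The element $\mu$ fixes $u_n$ and sends smaller tuples to combinations of smaller tuples. Hence $v'$ has the same leading term as $v_n$. Also, $v'$ is a combination of images of $v_n$ under embeddings. So $v' \in K_n(U)$ for some finite $U$ with $X_n \subseteq U \subseteq \Omega$. In other words, the class of $v'$ lies in the kernel of $V_n(Y) \to V_n(U)$.

If (1) fails, we may take all of the exact sequences to be the given one. As $U \supseteq Y$ ranges over the finite subsets of $\Omega$, the kernels of $V(Y) \to V(U)$ form a finite directed family. Choose $Y'$ to realize the largest of them. Then $v' \in K(Y')$, contradicting $(**)$.

If no value of $N_\K(d)$ satisfies (2), we may choose the data so that $|X_n| > \td(V_n)+1$. Take $Y' = Y$, and choose $X'$ with $Y \subseteq X' \subseteq X_n$ and $|X'| = |X_n|-1$. The map $V_n(X') \to V_n(U)$ is injective, so $v' \in K_n(X')$. This again contradicts $(**)$.
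\end{proof}

Theorem \ref{B} follows from the second part, since $\hd_1(V) \leq \gd(K)$.

\subsection{Necessity of the well-quasi-order}

\begin{proof}[Proof of Theorem \ref{A}]
If $\K$ is lwqo, then so is each $\K[m]$. Hence (1) implies (2), by Proposition \ref{forward} and Theorem \ref{backward}.

Suppose that $\K$ is not lwqo. There are no infinite strictly descending sequences of finite structures, so some $\K[m]$ contains an infinite antichain $X_1,X_2,\ldots$. By Remark \ref{noG}, it is enough to find a $\K[m]$-module which violates (2). Note that $M(\emptyset)$ is the constant functor $k$.

First suppose that the sizes $|X_n|$ are unbounded. Let $K \subseteq M(\emptyset)$ be the submodule generated by the values at all the $X_n$, and let $V = M(\emptyset)/K$. Every induced map of $V$ is zero or an isomorphism, so $V$ has finite torsion type. But $H_0(K)(X_n) = k$ for all $n$, so $V$ is not degree-wise coherent.

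Now suppose that the sizes are bounded. Let $K_n \subseteq M(\emptyset)$ be generated by the value at $X_n$, and let $V = \bigoplus_n M(\emptyset)/K_n$. This module is degree-wise coherent. The kernel of $V(\emptyset) \to V(X_n)$ is the $n$-th summand, so $V$ does not have finite torsion type.
\end{proof}

\begin{remark}
A hereditary class of graphs is lwqo as soon as $\K[2]$ has no infinite antichain \cite{DMT,DL}. For such classes, condition (2) of Theorem \ref{A} therefore only needs to be tested for $m = 2$. We do not determine here whether the case $m = 1$ alone forces a hereditary class to be lwqo.
\end{remark}

\section{Applications}

\subsection{The category of coherent modules}

\begin{proposition}\label{sub}
Let $\K$ be lwqo, and let $V$ be a degree-wise coherent $\K_G$-module. Then every submodule $V' \subseteq V$ generated in finite degree is degree-wise coherent.
\end{proposition}

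\begin{proof}
The kernels of the induced maps out of $V'(X)$ are the intersections with $V'(X)$ of the corresponding kernels for $V$. So $V'$ has finite torsion type by Proposition \ref{forward}, and Theorem \ref{backward} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\phi:V \to V'$ be a map of degree-wise coherent modules. Its image is coherent by Proposition \ref{sub}. There are exact sequences
\begin{gather*}
H_1(\im\phi) \to H_0(\ker\phi) \to H_0(V),\\
H_1(V') \to H_1(\coker\phi) \to H_0(\im\phi).
\end{gather*}
The first shows that $\ker\phi$ is generated in finite degree, and hence coherent by Proposition \ref{sub}. The second shows that $\coker\phi$ is coherent.

For the bound, choose a sequence \eqref{pres} whose kernel $K_1$ is generated in degree $\leq r$. A submodule of a free module has torsion degree $-\infty$. Repeated use of Theorem \ref{backward}(2) therefore gives a free resolution of $V$ whose $i$-th syzygy $K_i$ is generated in degree $\leq N_\K^{\circ(i-1)}(r)$. Finally, $H_i(V)$ embeds in $H_0(K_i)$.
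\end{proof}

\subsection{The case of finite sets}

We finish by checking that both directions of Theorem \ref{ramos} are contained in our results.

\begin{corollary}\label{fig}
For an $\FI_G$-module $V$ generated in finite degree, the following are equivalent:
\begin{enumerate}
\item $V$ is degree-wise coherent;
\item $V$ has finite torsion type;
\item $\td(V)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Finite sets are lwqo by Dickson's lemma. So (1) and (2) are equivalent by Theorem \ref{A}, and (3) implies (1) by Theorem \ref{B}.

Assume (1) and (2), and let $V_T$ be the submodule of elements killed by some induced map. All induced maps of $V/V_T$ are injective, so this quotient is coherent by Theorem \ref{B}. By Theorem \ref{C}, $V_T$ is generated in degree $\leq s$ for some $s$. For each $a \leq s$, the kernels of the maps from degree $a$ to degree $n$ increase with $n$, and they stabilize by (2). Hence all generators of $V_T$ vanish in all sufficiently large degrees. This gives (3).
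\end{proof}

\begin{remark}\label{oi}
Condition (3) cannot replace (2) for general classes. Let $A$ be the one-point linear order, so that the $\OI$-module $M(A)$ sends $X$ to $k[X]$. Let $V$ be its quotient by the submodule generated by the smaller point of a two-point order. Then $V$ is degree-wise coherent, and $V(X)$ is freely spanned by the maximum of $X$ whenever $X$ is nonempty. Adjoining a new maximum kills this element, so $\td(V) = \infty$ for $k \neq 0$.
\end{remark}

\end{document}
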